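\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[Squaring Without Ring Homotopies]{The Squaring Operation Without DG Ring Homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{setup}[equation]{Setup}
\numberwithin{equation}{section}

\newcommand{\iso}{\xrightarrow{\simeq}}
\newcommand{\xar}{\xrightarrow}
\newcommand{\opn}{\operatorname}
\newcommand{\ot}{\otimes}
\newcommand{\til}[1]{\tilde{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\dd}{\mathrm{d}}
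\newcommand{\id}{\mathrm{id}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\ce}{\mathrm{ce}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sq}{\opn{Sq}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\TT}{\mathrm{T}}

\begin{document}

\begin{abstract}
To a homomorphism $A \to B$ of commutative DG rings, Yekutieli attached the
{\em squaring operation} $\Sq_{B/A}$ on the derived category $\D(B)$. He
proved that the square of a DG module does not depend on the K-flat DG ring
resolution that computes it, and that squaring has a trace functoriality. Both
results rest on a homotopy invariance theorem, whose proof goes through
noncommutative semi-free DG rings, their lifting properties, and cylinders.

We give a short proof of all three theorems that uses none of these tools. The
point is that the pair $B/A$ has a commutative K-flat resolution that is {\em
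strictly functorial} in both $A$ and $B$. Applying this functor to an arbitrary
resolution gives a commutative diagram made of two squares, and the three
theorems are read off from it. The same argument handles the noncommutative
rectangle operation.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\numberwithin{equation}{subsection}

\subsection{Background: Squares and Rigidity}
For a commutative ring $B$ over a field $\K$, Van den Bergh \cite{VdB} calls a
dualizing complex $M$ {\em rigid} when it comes with an isomorphism to its
square $\opn{RHom}_{B \ot_{\K} B}(B, M \ot_{\K} M)$. Yekutieli and Zhang
\cite{YZ} extended this notion to a base ring $A$, as a foundation for
Grothendieck duality. If $B$ is not flat over $A$, it must first be replaced by
a flat DG ring. One then has to show that neither the square, nor the morphisms
between squares, depend on this replacement. This was done by Yekutieli in
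\cite{Ye1}, for arbitrary commutative DG rings $A$ and $B$. Our purpose is to
prove his theorems in a simpler way.

\subsection{Pairs of DG Rings and K-Flat Resolutions} \label{subsec:pairs}
The terminology is that of \cite{Ye1}. A DG ring $A$ is {\em commutative} if
$A^i = 0$ for $i > 0$, $ab = (-1)^{ij} ba$ for $a \in A^i$ and $b \in A^j$, and
$a^2 = 0$ for $a$ of odd degree. A {\em pair} $B/A$ is a homomorphism
$u : A \to B$ of commutative DG rings. A {\em morphism of pairs}
$w/v : B'/A' \to B/A$ consists of homomorphisms $v : A' \to A$ and
$w : B' \to B$ with $w \circ u' = u \circ v$.

A {\em K-flat resolution} of $B/A$ is a morphism of pairs
$s/r : \til{B}/\til{A} \to B/A$ in which $r$ and $s$ are quasi-isomorphisms,
$s$ is surjective, and the DG $\til{A}$-module $\til{B}$ is K-flat. Suppose
$s'/r' : \til{B}'/\til{A}' \to B'/A'$ is a K-flat resolution too. A morphism
$\til{w}/\til{v} : \til{B}'/\til{A}' \to \til{B}/\til{A}$ is {\em above} $w/v$ if
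\[ (s/r) \circ (\til{w}/\til{v}) = (w/v) \circ (s'/r') . \]
A morphism above the identity of $B/A$ is a {\em morphism of resolutions of
$B/A$}. Finally, a {\em K-flat resolution of a triple} $A \to B \xar{w} C$ is a
triple $\til{A} \to \til{B} \xar{\til{w}} \til{C}$, together with K-flat
resolutions $s/r : \til{B}/\til{A} \to B/A$ and $t/r : \til{C}/\til{A} \to C/A$,
such that $\til{w}/\id$ is above $w/\id$.

\subsection{The Main Theorems} \label{subsec:main}
A K-flat resolution $\til{B}/\til{A}$ of $B/A$ assigns to each $M \in \D(B)$ the
object
\[ \Sq_{B/A}^{\til{B}/\til{A}}(M) :=
\opn{RHom}_{\til{B} \ot_{\til{A}} \til{B}}
(B, M \ot^{\mathrm{L}}_{\til{A}} M) \in \D(B) . \]
Let $\til{w}/\til{v}$ be above $w/v$, let $M' \in \D(B')$, and let
$\theta : M \to M'$ be a morphism in $\D(B')$. (Restriction of scalars is always
left out of the notation.) There are morphisms
\[ M \ot^{\mathrm{L}}_{\til{A}} M \xleftarrow{\ c\ }
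M \ot^{\mathrm{L}}_{\til{A}'} M \xar{\theta \ot \theta}
M' \ot^{\mathrm{L}}_{\til{A}'} M' . \]
The morphism
\[ \Sq_{w/v}^{\til{w}/\til{v}}(\theta) :
\Sq_{B/A}^{\til{B}/\til{A}}(M) \to \Sq_{B'/A'}^{\til{B}'/\til{A}'}(M') \]
of \cite{Ye1} is induced by a solution $\eta$ of the equation
$\eta \circ c = \theta \ot \theta$. Details are in Section \ref{sec:relative}.

One point needs care. If $v$ is a quasi-isomorphism then $c$ is invertible, so
there is exactly one solution. This covers Theorems \ref{thm:B} and \ref{thm:C}
below, where $v = \id_A$. But the homotopy invariance theorem is stated in
\cite{Ye1} for arbitrary $v$, and then there may be no solution (Example
\ref{exa:empty}). In order to impose no hypothesis on $v$, we let
$\Sq_{w/v}^{\til{w}/\til{v}}(\theta)$ stand for the {\em set} of morphisms
induced by all solutions, and we identify a one-element set with its element.
Thus the next theorem is an equality of morphisms whenever the construction of
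\cite{Ye1} defines a morphism.

\begin{thm}[Homotopy Invariance] \label{thm:A}
Fix a morphism of pairs $w/v : B'/A' \to B/A$, K-flat resolutions
$\til{B}'/\til{A}'$ and $\til{B}/\til{A}$ of these pairs, objects
$M \in \D(B)$ and $M' \in \D(B')$, and a morphism $\theta : M \to M'$ in
$\D(B')$. Any two morphisms
$\til{w}_0/\til{v}_0, \, \til{w}_1/\til{v}_1 :
\til{B}'/\til{A}' \to \til{B}/\til{A}$
above $w/v$ satisfy
\[ \Sq_{w/v}^{\til{w}_0/\til{v}_0}(\theta) =
\Sq_{w/v}^{\til{w}_1/\til{v}_1}(\theta) . \]
\end{thm}

\begin{thm}[Existence of Squares] \label{thm:B}
For a pair $B/A$ and $M \in \D(B)$, there exist an object
$\Sq_{B/A}(M) \in \D(B)$, and isomorphisms
\[ \sq^{\til{B}/\til{A}} : \Sq_{B/A}(M) \iso \Sq_{B/A}^{\til{B}/\til{A}}(M) \]
in $\D(B)$ indexed by the K-flat resolutions of $B/A$, with this property:
\begin{enumerate}
\item[($*$)] Every morphism
$\til{w}/\til{v} : \til{B}'/\til{A}' \to \til{B}/\til{A}$ of resolutions of
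$B/A$ satisfies
\[ \Sq_{\id/\id}^{\til{w}/\til{v}}(\id_M) \circ \sq^{\til{B}/\til{A}} =
\sq^{\til{B}'/\til{A}'} . \]
\end{enumerate}
These data are unique up to a unique isomorphism.
\end{thm}

\begin{thm}[Trace Functoriality] \label{thm:C}
Consider a triple $A \to B \xar{w} C$ of commutative DG rings, objects
$M \in \D(B)$ and $N \in \D(C)$, and a morphism $\theta : N \to M$ in $\D(B)$.
Exactly one morphism
\[ \Sq_{w/\id}(\theta) : \Sq_{C/A}(N) \to \Sq_{B/A}(M) \]
in $\D(B)$ has this property:
\begin{enumerate}
\item[($**$)] Every K-flat resolution
$\til{A} \to \til{B} \xar{\til{w}} \til{C}$ of the triple satisfies
\[ \Sq_{w/\id}^{\til{w}/\id}(\theta) \circ \sq^{\til{C}/\til{A}} =
\sq^{\til{B}/\til{A}} \circ \Sq_{w/\id}(\theta) . \]
\end{enumerate}
\end{thm}

These are Theorems 0.3.3, 0.3.4 and 0.3.5 of \cite{Ye1}. They reappear below as
Theorems \ref{thm:A2}, \ref{thm:B2} and \ref{thm:C2}.

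\subsection{On the Proof}
Write $p = B/A$ for a pair. We resolve $p$ by adjoining variables to $A$ in the
usual manner, except that at each step we adjoin {\em all} possible variables.
No choices are made, so the resulting K-flat resolution $\pi_p : \UU p \to p$ is
a functor of $p$.

Now let $\rho : \til{p} \to p$ be any K-flat resolution. Although $\til{p}$ is
already K-flat, we resolve it once more. This gives two morphisms of
resolutions of $p$:
\[ \til{p} \xleftarrow{\ \pi_{\til{p}}\ } \UU \til{p}
\xar{\ \UU \rho\ } \UU p . \]
They are natural in $\rho$. Hence a morphism $\til{f}$ above $f$ is linked, by
two strictly commutative squares, to the morphism $\UU f$, in which $\til{f}$
does not appear. All three theorems follow from this observation. Two morphisms
above $f$ never have to be joined by a homotopy, since each of them is compared
with $\UU f$.

No result of \cite{Ye1} is used. Apart from the adjunction of variables to a DG
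ring, we assume only the three textbook facts on DG modules listed in Section
\ref{sec:facts}. Section \ref{sec:resolution} constructs $\UU$. Section
\ref{sec:relative} defines the objects and morphisms occurring in the theorems,
and checks that the morphisms compose. The theorems are proved in Section
\ref{sec:squaring}. Section \ref{sec:rect}, which is not needed for them, gives
the noncommutative version.

\subsection{Discussion of Earlier Work}
For rings, Theorems \ref{thm:B} and \ref{thm:C} were first stated in \cite{YZ},
with faulty proofs. Avramov, Iyengar, Lipman and Nayak
\cite[Theorem 3.2]{AILN} proved independence of the resolution when $A$ and $B$
are rings, by means of a Quillen model structure on noncommutative DG algebras.

The closest work is \cite{Ye1}, which has the only proof of the general
statements that we know of. Our Sections \ref{sec:resolution} and
\ref{sec:relative} correspond to preparatory material there, namely
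\cite[Theorem 3.21 and Section 5]{Ye1}, and the definitions in Section
\ref{sec:relative} are Yekutieli's. The core of his proof consists of a lifting
theorem for semi-free DG rings (Theorem 3.22), a homotopy theorem for
noncommutative semi-free DG rings (Theorem 4.3), an argument with Keller's
cylinder and the rectangle operation (Lemma 6.7), and a reduction to the case
$\til{v}_0 = \til{v}_1$ (Theorem 6.11). All four are replaced here by diagram
(\ref{eqn:ladder}). Because no ring homomorphism is ever lifted, surjectivity of
resolutions plays no role for us.

The theory of rigid dualizing complexes of Ornaghi, Singh and Yekutieli
\cite{OSY} is built on \cite{Ye1}. That paper also makes some corrections to
\cite{Ye1}, and we claim no priority for Example \ref{exa:empty}. The comparison
of liftings by homotopies is developed further in the announcement \cite{Ye2},
with commutative cylinders, and in \cite{Ye3}, with higher cylinders.

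Both of our ingredients are classical. Killing cocycles by adjoining variables
goes back to Tate \cite{Ta}. Making such a construction functorial by using all
choices at once is Quillen's small object argument \cite{Qu}; see \cite{DPP} for
an explicit version for DG algebras over rings of differential operators.
Comparing an arbitrary resolution with a functorial one, by applying the functor
to it, is the method of deformations of Dwyer, Hirschhorn, Kan and Smith
\cite{DHKS}. That method needs no model structure, so the doubts about model
structures raised in \cite[Section 4]{Ye1} do not affect it. Our contribution is
to notice that, applied to the category of pairs, it proves the theorems of
\cite{Ye1}.

\section{Some Facts on DG Modules} \label{sec:facts}
\numberwithin{equation}{section}

Let $R$ be a DG ring. A DG $R$-module $L$ is {\em K-projective}, {\em
K-injective} or {\em K-flat} if the functor $\Hom_R(L,-)$, $\Hom_R(-,L)$ or
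$(-) \ot_R L$, respectively, preserves acyclicity, or equivalently
quasi-isomorphisms. A homomorphism of DG modules has degree $0$ and commutes
with the differentials. We use the following standard facts; see \cite{Ke},
\cite[Section 10]{BL} and \cite[Chapter 09JD]{SP}.

\begin{enumerate}
\item[(F1)] Every DG $R$-module $M$ admits quasi-isomorphisms $P \to M$ and
$M \to I$, with $P$ K-projective and $I$ K-injective. A morphism in $\D(R)$ with
K-projective source, or with K-injective target, is represented by a
homomorphism, which is unique up to homotopy.

\item[(F2)] K-projective DG modules are K-flat. A DG module is K-projective if
it is the union of DG submodules
$0 = G_{-1} \subseteq G_0 \subseteq G_1 \subseteq \cdots$
such that each $G_n / G_{n-1}$ is a direct sum of shifts of $R$.

\item[(F3)] If $R' \to R$ is a quasi-isomorphism of DG rings, the restriction
functor $\D(R) \to \D(R')$ is an equivalence.
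\end{enumerate}

If $B/A$ is a pair with $B$ K-flat over $A$, then any K-projective DG
$B$-module $P$ is K-flat over $A$. This follows from (F2) and the identity
$L \ot_A P = (L \ot_A B) \ot_B P$.

\begin{lem} \label{lem:tensor}
Let $A' \to A$ be a quasi-isomorphism of commutative DG rings. Let $P', Q'$ be
K-flat DG $A'$-modules, let $P, Q$ be K-flat DG $A$-modules, and let
$P' \to P$ and $Q' \to Q$ be $A'$-linear quasi-isomorphisms. Then
$P' \ot_{A'} Q' \to P \ot_A Q$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
As $P'$ is K-flat, $P' \to P' \ot_{A'} A$ is a quasi-isomorphism. Hence so is
$P' \ot_{A'} A \to P$. The homomorphism in question factors as
\[ P' \ot_{A'} Q' \to P' \ot_{A'} Q = (P' \ot_{A'} A) \ot_A Q \to P \ot_A Q . \]
The first arrow is a quasi-isomorphism because $P'$ is K-flat over $A'$, and
the second because $Q$ is K-flat over $A$.
\end{proof}

\section{A Functorial Resolution of Pairs of DG Rings} \label{sec:resolution}

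From now on pairs and their morphisms are denoted by single letters: $p = B/A$,
$\til{p} = \til{B}/\til{A}$, $f = w/v$, $\til{f} = \til{w}/\til{v}$, and
likewise with primes.

Recall how variables are adjoined to a commutative DG ring $R$
\cite[Section 2.1]{Av}. Take a set $X$ of variables of nonpositive degrees, and
for each $x \in X$ a cocycle $z_x \in R$ of degree $\deg(x) + 1$. Let $\Z[X]$ be
the tensor product of the polynomial ring on the even variables and the exterior
ring on the odd ones. Then $R[X] := R \ot_{\Z} \Z[X]$ is a commutative DG ring,
with the unique differential that extends that of $R$ and has $\dd(x) = z_x$.
To extend a homomorphism of commutative DG rings $\phi : R \to S$ to $R[X]$ is
the same as to give elements $\phi(x) \in S^{\deg(x)}$ with
$\dd(\phi(x)) = \phi(z_x)$.

\begin{prop} \label{prop:U}
There are a functor $\UU$ from the category of pairs to itself, and a natural
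transformation $\pi : \UU \to \opn{Id}$, such that $\pi_p : \UU p \to p$ is a
K-flat resolution for every pair $p$. The base is unchanged: $\UU(B/A)$ has the
form $R/A$, and $\UU(w/v)$ has the form $\til{w}/v$.
\end{prop}

\begin{proof}
Step 1: the construction. Let $p$ be the pair $u : A \to B$. We define
commutative DG rings $R_{-1} \subseteq R_0 \subseteq R_1 \subseteq \cdots$ with
compatible homomorphisms $s : R_n \to B$, starting with $R_{-1} := A$ and
$s := u$. For $n \geq 0$, the DG ring $R_n$ is obtained from $R_{n-1}$ by
adjoining a new variable $x_{z,b}$ of degree $-n$ for {\em every}
\[ (z, b) \in R_{n-1}^{\, 1-n} \times B^{-n}
\quad \text{such that} \quad \dd(z) = 0 \ \text{ and } \ \dd(b) = s(z) . \]
We set $\dd(x_{z,b}) := z$ and $s(x_{z,b}) := b$. Put $R := \bigcup_n R_n$,
$\UU p := R/A$ and $\pi_p := s/\id_A$.

\medskip \noindent
Step 2: $s$ is a surjective quasi-isomorphism. The variables outside $R_{n-1}$
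have degrees $\leq -n$, and $R$ is nonpositive, so
$R^{1-n} = R_{n-1}^{\, 1-n}$. Therefore, for every $n \geq 0$:
\begin{itemize}
\item[($\diamond$)] Given a cocycle $z \in R^{1-n}$, and $b \in B^{-n}$ with
$\dd(b) = s(z)$, there is $x \in R^{-n}$ with $\dd(x) = z$ and $s(x) = b$.
\end{itemize}
This shows that $\opn{H}(s)$ is injective. Taking $z = 0$, we see that every
cocycle of $B$ is the image of a cocycle, so $\opn{H}(s)$ is surjective. In
particular, for any $b \in B^{-n}$ we have $\dd(b) = s(z)$ for some cocycle $z$,
and then ($\diamond$) puts $b$ in the image of $s$.

\medskip \noindent
Step 3: $R$ is K-flat over $A$. As a graded $A$-module, $R$ has a basis of
monomials in the variables. Let $G_n$ be the $A$-span of the monomials of
degrees $\geq -n$. Since $A$ is nonpositive, $R^{1-n} \subseteq G_{n-1}$. So the
differential of a monomial of degree $-n$ lies in $G_{n-1}$. Thus each $G_n$ is
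a DG submodule, $G_n/G_{n-1}$ is a direct sum of copies of $A[n]$, and (F2)
applies.

\medskip \noindent
Step 4: functoriality. Given $w/v : B'/A' \to B/A$, we define compatible
homomorphisms $\til{w} : R'_n \to R_n$ with $s \circ \til{w} = w \circ s'$. For
$n = -1$ take $v$. For $n \geq 0$ extend from $R'_{n-1}$ by
\[ \til{w}(x_{z,b}) := x_{\til{w}(z), \, w(b)} . \]
The variable on the right exists, since $\til{w}(z)$ is a cocycle and
$\dd(w(b)) = w(s'(z)) = s(\til{w}(z))$. Its differential is $\til{w}(z)$ and its
image in $B$ is $w(b)$, as required. Put $\UU(w/v) := \til{w}/v$. By induction
on $n$, the formula respects identities and compositions. The equation
$s \circ \til{w} = w \circ s'$ says that $\pi$ is natural.
\end{proof}

\section{Squares Relative to a Resolution} \label{sec:relative}

Let $\til{p} = \til{B}/\til{A}$ be a pair with $\til{B}$ K-flat over $\til{A}$,
and write $\til{B}^{\en} := \til{B} \ot_{\til{A}} \til{B}$. For each DG
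$\til{B}$-module $M$ fix a K-projective resolution $P \to M$, put
\[ \TT_{\til{p}}(M) := P \ot_{\til{A}} P , \]
and fix a K-injective resolution $\TT_{\til{p}}(M) \to I$ over $\til{B}^{\en}$.

By (F1), a morphism $\theta$ in $\D(\til{B})$ is represented by a homomorphism
$\til{\theta}$ between the K-projective resolutions. We let
$\TT_{\til{p}}(\theta)$ be the class of $\til{\theta} \ot \til{\theta}$ in
$\D(\til{B}^{\en})$. Next, let $\til{f} : \til{p}' \to \til{p}$ be a morphism
between two such pairs, and let $P' \to M$ be the fixed resolution of $M$ over
$\til{B}'$. The identity of $M$ is represented by a $\til{B}'$-linear
quasi-isomorphism $\gamma : P' \to P$. The class of $\gamma \ot \gamma$ is a
morphism
\[ c_{\til{f}} : \TT_{\til{p}'}(M) \to \TT_{\til{p}}(M) \]
in $\D(\til{B}'^{\, \en})$.

Two homomorphisms out of a K-projective DG module that agree in the derived
category are homotopic. Their tensor squares are then homotopic over the
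enveloping DG ring, as one sees by changing one factor at a time. It follows
that $\TT_{\til{p}} : \D(\til{B}) \to \D(\til{B}^{\en})$ is a well-defined
functor, that $c_{\til{f}}$ is well defined and natural in $M$, and that
\begin{equation} \label{eqn:c}
c_{\id} = \id , \qquad
c_{\til{f} \circ \til{f}'} = c_{\til{f}} \circ c_{\til{f}'} .
\end{equation}

\begin{dfn} \label{dfn:object}
For a K-flat resolution $\til{p} \to p$ and $M \in \D(B)$, let
\[ \Sq^{\til{p}}(M) = \Sq_{B/A}^{\til{B}/\til{A}}(M) :=
\Hom_{\til{B}^{\en}}(B, I) \in \D(B) , \]
where $B$ acts through the first argument.
\end{dfn}

\begin{setup} \label{setup}
We have a morphism of pairs $f : p' \to p$, K-flat resolutions
$\rho : \til{p} \to p$ and $\rho' : \til{p}' \to p'$, and a morphism
$\til{f} : \til{p}' \to \til{p}$ above $f$. We also have objects $M \in \D(B)$
and $M' \in \D(B')$, and a morphism $\theta : M \to M'$ in $\D(B')$.
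\end{setup}

In this setup, take any morphism
$\eta : \TT_{\til{p}}(M) \to \TT_{\til{p}'}(M')$ in $\D(\til{B}'^{\, \en})$.
By (F1) it is represented by a homomorphism $\til{\eta} : I \to I'$ between the
fixed K-injective resolutions, unique up to homotopy. The $B'$-linear
homomorphism
\[ \Hom_{\til{B}^{\en}}(B, I) \to \Hom_{\til{B}'^{\, \en}}(B', I') , \qquad
\phi \mapsto \til{\eta} \circ \phi \circ w , \]
is then also unique up to homotopy. It gives a morphism
$[\eta] : \Sq^{\til{p}}(M) \to \Sq^{\til{p}'}(M')$ in $\D(B')$. The formula
shows that $\eta \mapsto [\eta]$ respects identities and compositions.

\begin{dfn} \label{dfn:morphism}
In Setup \ref{setup}, we say that $\eta$ is {\em admissible for
$(\til{f}, \theta)$} if
\begin{equation} \label{eqn:adm}
\eta \circ c_{\til{f}} = \TT_{\til{p}'}(\theta) .
\end{equation}
We put
\[ \Sq^{\til{f}}(\theta) = \Sq_{w/v}^{\til{w}/\til{v}}(\theta) :=
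\bigl\{ \, [\eta] \ \big| \ \eta \text{ is admissible for }
(\til{f}, \theta) \, \bigr\} . \]
Such sets are composed elementwise, and a one-element set is identified with its
element. If $g$ is a morphism of resolutions of one pair $p$, we write
$g^* := \Sq^{g}(\id_M)$.
\end{dfn}

\begin{rem}
This is the construction of \cite[Definitions 5.5, 5.6, 5.8 and 5.10]{Ye1}.
There one may use any two K-flat resolutions $P^{\mathrm{l}}$ and
$P^{\mathrm{r}}$ of $M$ in place of $P$, but this makes no difference. The
identity of $M$ is represented by quasi-isomorphisms $P \to P^{\mathrm{l}}$ and
$P \to P^{\mathrm{r}}$, unique up to homotopy. By Lemma \ref{lem:tensor} they
give a canonical isomorphism
$\TT_{\til{p}}(M) \cong P^{\mathrm{l}} \ot_{\til{A}} P^{\mathrm{r}}$ in
$\D(\til{B}^{\en})$, and hence a canonical homotopy equivalence of the
K-injective resolutions. The same holds over $\til{p}'$. Under these
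identifications, the equation imposed on a compound morphism in
\cite[Definition 5.8]{Ye1} is (\ref{eqn:adm}).
\end{rem}

\begin{prop} \label{prop:comp}
Assume Setup \textup{\ref{setup}}.
\begin{enumerate}
\item If $v$ is a quasi-isomorphism, then $c_{\til{f}}$ is invertible, and
$\Sq^{\til{f}}(\theta)$ has exactly one element. Also $\Sq^{\id}(\id_M) = \id$.

\item If $g$ is a morphism of resolutions of $p$, then $g^*$ is an isomorphism.

\item Let $f' : p'' \to p'$, $\til{f}' : \til{p}'' \to \til{p}'$ and
$\theta' : M' \to M''$ be a second instance of the setup. Then
\[ \Sq^{\til{f}'}(\theta') \circ \Sq^{\til{f}}(\theta) \subseteq
\Sq^{\til{f} \circ \til{f}'}(\theta' \circ \theta) . \]

\item Equality holds in \textup{(3)} if $(\til{f}, \theta)$ or
$(\til{f}', \theta')$ has the form $(g, \id)$, where $g$ is a morphism of
resolutions of one pair.
\end{enumerate}
\end{prop}

\begin{proof}
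(1) Since $r \circ \til{v} = v \circ r'$, the homomorphism $\til{v}$ is a
quasi-isomorphism. By Lemma \ref{lem:tensor}, $c_{\til{f}}$ is invertible, so
(\ref{eqn:adm}) has a unique solution. For $(\id, \id_M)$ the solution is the
identity.

\medskip \noindent
(2) Both components of $g : \til{p}' \to \til{p}$ are quasi-isomorphisms. By
Lemma \ref{lem:tensor} so is $\til{B}'^{\, \en} \to \til{B}^{\en}$, and by (F3)
restriction along it is an equivalence. Now $g^* = [c_g^{-1}]$, and
$\opn{H}^n(g^*)$ is the composite
\[ \Hom_{\D(\til{B}^{\en})}(B, I[n]) \to
\Hom_{\D(\til{B}'^{\, \en})}(B, I[n]) \to
\Hom_{\D(\til{B}'^{\, \en})}(B, I'[n]) \]
of restriction and of composition with $c_g^{-1}$. Both maps are bijective.

\medskip \noindent
(3) Let $\eta$ and $\eta'$ be admissible for $(\til{f}, \theta)$ and
$(\til{f}', \theta')$. By (\ref{eqn:c}) and the naturality of $c_{\til{f}'}$,
\[ \eta' \circ \eta \circ c_{\til{f} \circ \til{f}'} =
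\eta' \circ \TT_{\til{p}'}(\theta) \circ c_{\til{f}'} =
\eta' \circ c_{\til{f}'} \circ \TT_{\til{p}''}(\theta) =
\TT_{\til{p}''}(\theta' \circ \theta) . \]
So $\eta' \circ \eta$ is admissible, and
$[\eta'] \circ [\eta] = [\eta' \circ \eta]$.

\medskip \noindent
(4) If $v$ and $v'$ are quasi-isomorphisms, this already follows from (1) and
(3). That is the only case needed for Theorems \ref{thm:B} and \ref{thm:C}. In
general, let $\zeta$ be admissible for
$(\til{f} \circ \til{f}', \theta' \circ \theta)$. We must factor it into
admissible morphisms.

If $(\til{f}, \theta) = (g, \id)$, then $\eta' := \zeta \circ c_g$ is admissible
for $(\til{f}', \theta')$ by (\ref{eqn:c}), and $\zeta = \eta' \circ c_g^{-1}$.

If $(\til{f}', \theta') = (g, \id)$, then restriction from
$\D(\til{B}'^{\, \en})$ to $\D(\til{B}''^{\, \en})$ is an equivalence, as in
(2). So $c_g \circ \zeta$ is the restriction of a morphism
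$\eta : \TT_{\til{p}}(M) \to \TT_{\til{p}'}(M')$. In $\D(\til{B}''^{\, \en})$ we
have
\[ \eta \circ c_{\til{f}} \circ c_g = c_g \circ \TT_{\til{p}''}(\theta) =
\TT_{\til{p}'}(\theta) \circ c_g . \]
Since $c_g$ is invertible and restriction is faithful, $\eta$ is admissible for
$(\til{f}, \theta)$. Finally $\zeta = c_g^{-1} \circ \eta$.
\end{proof}

\begin{exa} \label{exa:empty}
Let $\K$ be a field, and let $f = \id/v : \K[t]/\K \to \K[t]/\K[t]$, where $v$
is the inclusion. Each of these pairs is a K-flat resolution of itself, so we
may take $\til{f} = f$. Let $M = M' = \K[t]$ and $\theta = \id$. Then
$c_{\til{f}}$ is the multiplication $\K[t] \ot_{\K} \K[t] \to \K[t]$. It is not
injective on $\opn{H}^0$, so it has no left inverse, and
$\Sq^{\til{f}}(\theta)$ is empty. Thus the existence of compound morphisms,
\cite[Lemma 5.9]{Ye1}, requires some hypothesis, such as the one in Proposition
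\ref{prop:comp}(1).
\end{exa}

\section{The Squaring Operation} \label{sec:squaring}

Let $\UU$ and $\pi$ be as in Proposition \ref{prop:U}. For a morphism of pairs
$f : p' \to p$, naturality of $\pi$ says that $\UU f : \UU p' \to \UU p$ is
above $f$.

Let $\rho : \til{p} \to p$ be a K-flat resolution. Then $\UU \til{p}$ is another
K-flat resolution of $p$, by means of the morphism
$\rho \circ \pi_{\til{p}} = \pi_p \circ \UU \rho$. This equation also says that
\[ \pi_{\til{p}} : \UU \til{p} \to \til{p} \qquad \text{and} \qquad
\UU \rho : \UU \til{p} \to \UU p \]
are morphisms of resolutions of $p$. By Proposition \ref{prop:comp}(2), both
$\pi_{\til{p}}^*$ and $(\UU \rho)^*$ are isomorphisms.

\begin{dfn} \label{dfn:Sq}
With the notation of Setup \ref{setup}, put
\[ \Sq_p(M) := \Sq^{\UU p}(M) , \qquad \Sq_f(\theta) := \Sq^{\UU f}(\theta) , \]
and
\[ \sq^{\til{p}} := (\pi_{\til{p}}^*)^{-1} \circ (\UU \rho)^* :
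\Sq_p(M) \iso \Sq^{\til{p}}(M) . \]
\end{dfn}

\begin{lem}[Comparison] \label{lem:key}
In Setup \textup{\ref{setup}} there is equality
\[ \Sq^{\til{f}}(\theta) \circ \sq^{\til{p}} =
\sq^{\til{p}'} \circ \Sq_f(\theta) . \]
\end{lem}

\begin{proof}
Consider this diagram of pairs.
\begin{equation} \label{eqn:ladder}
\vcenter{\xymatrix @C=10ex @R=6ex {
\til{p}' \ar[d]_{\til{f}}
& \UU \til{p}' \ar[l]_{\pi_{\til{p}'}} \ar[r]^{\UU \rho'} \ar[d]^{\UU \til{f}}
& \UU p' \ar[d]^{\UU f}
\\
\til{p}
& \UU \til{p} \ar[l]_{\pi_{\til{p}}} \ar[r]^{\UU \rho}
& \UU p
}}
\end{equation}
The left square commutes because $\pi$ is natural. The right square commutes
because $\UU$ is a functor and $\rho \circ \til{f} = f \circ \rho'$. The rows
consist of morphisms of resolutions, of $p'$ and of $p$ respectively. The outer
vertical arrows are above $f$, and therefore so is the middle one. Applying
Proposition \ref{prop:comp}(4) to both paths around each square, we get
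\[ \pi_{\til{p}'}^* \circ \Sq^{\til{f}}(\theta) =
\Sq^{\UU \til{f}}(\theta) \circ \pi_{\til{p}}^* , \qquad
\Sq^{\UU \til{f}}(\theta) \circ (\UU \rho)^* =
(\UU \rho')^* \circ \Sq^{\UU f}(\theta) . \]
Hence
\begin{align*}
\Sq^{\til{f}}(\theta) \circ (\pi_{\til{p}}^*)^{-1} \circ (\UU \rho)^*
& = (\pi_{\til{p}'}^*)^{-1} \circ \Sq^{\UU \til{f}}(\theta) \circ (\UU \rho)^* \\
& = (\pi_{\til{p}'}^*)^{-1} \circ (\UU \rho')^* \circ \Sq^{\UU f}(\theta) .
\qedhere
\end{align*}
\end{proof}

We now deduce Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}, in this order.

\begin{thm}[Homotopy Invariance] \label{thm:A2}
In Setup \textup{\ref{setup}}, $\Sq^{\til{f}}(\theta)$ is the same for all
morphisms $\til{f} : \til{p}' \to \til{p}$ above $f$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:key} it equals
$\sq^{\til{p}'} \circ \Sq_f(\theta) \circ (\sq^{\til{p}})^{-1}$, and this
expression does not involve $\til{f}$.
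\end{proof}

\begin{thm}[Existence of Squares] \label{thm:B2}
Let $p = B/A$ be a pair and let $M \in \D(B)$.
\begin{enumerate}
\item Every morphism $g : \til{p}' \to \til{p}$ of K-flat resolutions of $p$
satisfies $g^* \circ \sq^{\til{p}} = \sq^{\til{p}'}$.

\item Suppose $S \in \D(B)$ comes with isomorphisms
$\sigma^{\til{p}} : S \iso \Sq^{\til{p}}(M)$, one for each K-flat resolution,
such that $g^* \circ \sigma^{\til{p}} = \sigma^{\til{p}'}$ for every such $g$.
Then there is a unique isomorphism $\tau : S \iso \Sq_p(M)$ with
$\sigma^{\til{p}} = \sq^{\til{p}} \circ \tau$ for all $\til{p}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply Lemma \ref{lem:key} with $f = \id_p$, $\til{f} = g$ and
$\theta = \id_M$. Here $\UU f$ is the identity, so $\Sq_f(\theta) = \id$ by
Proposition \ref{prop:comp}(1).

\medskip \noindent
(2) Let $\tau := \sigma^{\UU p}$. For any K-flat resolution
$\rho : \til{p} \to p$ we have
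\[ \pi_{\til{p}}^* \circ \sigma^{\til{p}} = \sigma^{\UU \til{p}} =
(\UU \rho)^* \circ \tau , \]
that is, $\sigma^{\til{p}} = \sq^{\til{p}} \circ \tau$. Any one of these
equations determines $\tau$.
\end{proof}

\begin{thm}[Trace Functoriality] \label{thm:C2}
Let $A \to B \xar{w} C$ be a triple of commutative DG rings, let
$M \in \D(B)$ and $N \in \D(C)$, and let $\theta : N \to M$ be a morphism in
$\D(B)$. Then $\Sq_{w/\id}(\theta)$ is a single morphism
$\Sq_{C/A}(N) \to \Sq_{B/A}(M)$ in $\D(B)$, and it is the unique morphism with
property \textup{($**$)} of Theorem \textup{\ref{thm:C}}.
\end{thm}

\begin{proof}
Let $f := w/\id_A : B/A \to C/A$. By Proposition \ref{prop:comp}(1),
$\Sq_f(\theta)$ is a single morphism. Property ($**$) is Lemma \ref{lem:key} for
$\til{f} = \til{w}/\id_{\til{A}}$. The morphism $\UU f$ is the identity on the
base $A$, so it is itself a K-flat resolution of the triple. Equation ($**$) for
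this one resolution determines the morphism.
\end{proof}

\begin{cor}
The morphisms $\Sq_{w/\id}(\theta)$ respect identities and compositions in
$(w, \theta)$. In particular $\Sq_{B/A}$ is a functor from $\D(B)$ to itself.
\end{cor}

\begin{proof}
Combine the functoriality of $\UU$ with Proposition \ref{prop:comp}(1) and (3).
\end{proof}

\section{The Rectangle Operation} \label{sec:rect}

In \cite{Ye1} the commutative theory is reached by way of a noncommutative one.
We did not need the latter, but our proof covers it as well.

A {\em central pair} $p = B/A$ consists of a commutative DG ring $A$, a
nonpositive DG ring $B$, and a homomorphism from $A$ to the graded center
$B^{\ce}$ of $B$. Morphisms and K-flat resolutions of central pairs are defined
as in Subsection \ref{subsec:pairs}. A morphism $w/v : B'/A' \to B/A$ is {\em
central} if $w(B'^{\, \ce}) \subseteq B^{\ce}$. For
$M = (M^{\mathrm{l}}, M^{\mathrm{r}})$ in $\D(B) \times \D(B^{\op})$ and a
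K-flat resolution $\til{p}$ of $p$, the {\em rectangle} is
\[ \opn{Rect}^{\til{p}}(M) :=
\opn{RHom}_{\til{B} \ot_{\til{A}} \til{B}^{\op}}
(B, M^{\mathrm{l}} \ot^{\mathrm{L}}_{\til{A}} M^{\mathrm{r}})
\in \D(B^{\ce}) . \]
The following is \cite[Theorems 6.11 and 6.15]{Ye1}, with the convention of
Subsection \ref{subsec:main} regarding $v$.

\begin{thm}[Rectangles]
Theorems \textup{\ref{thm:A2}} and \textup{\ref{thm:B2}} hold for central pairs,
with $\opn{Rect}$ in place of $\Sq$. Here $f$ is a central morphism, $\til{f}$ is
any morphism above it, $\theta$ is a morphism in
$\D(B') \times \D(B'^{\, \op})$, and the conclusions hold in
$\D(B'^{\, \ce})$ and $\D(B^{\ce})$ respectively.
\end{thm}

\begin{proof}
In the proof of Proposition \ref{prop:U}, let the graded ring underlying $R_n$
be $A \ot_{\Z} \Z \langle X_n \rangle$, where $X_n$ is the set of variables
adjoined in steps $0, \ldots, n$, and $\Z \langle X_n \rangle$ is the free
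associative ring. The differential, and homomorphisms to DG rings in which the
image of $A$ is central, can again be prescribed on the variables. So the four
steps go through with words in place of monomials. This gives $\UU$ and $\pi$ on
the category of central pairs and all of their morphisms.

In Section \ref{sec:relative}, put
$\til{B}^{\en} := \til{B} \ot_{\til{A}} \til{B}^{\op}$ and
$\TT_{\til{p}}(M) := P^{\mathrm{l}} \ot_{\til{A}} P^{\mathrm{r}}$, where
$P^{\mathrm{l}} \to M^{\mathrm{l}}$ and $P^{\mathrm{r}} \to M^{\mathrm{r}}$ are
K-projective resolutions over $\til{B}$ and $\til{B}^{\op}$. Define
$\TT_{\til{p}}(\theta)$ and $c_{\til{f}}$ factor by factor. Lemma
\ref{lem:tensor} still applies, as it concerns only DG modules over the
commutative bases. The center $B^{\ce}$ acts on $B$ by $\til{B}^{\en}$-linear
operators, so $\opn{Rect}^{\til{p}}(M) = \Hom_{\til{B}^{\en}}(B, I)$ is a DG
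$B^{\ce}$-module. The homomorphism $\phi \mapsto \til{\eta} \circ \phi \circ w$
is $B'^{\, \ce}$-linear because $w$ is central. No condition on $\til{w}$ is
involved.

With these definitions, the proofs of Proposition \ref{prop:comp}, Lemma
\ref{lem:key} and Theorems \ref{thm:A2} and \ref{thm:B2} apply word for word.
\end{proof}

\end{document}
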